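\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Crit}{\mathit{Crit}}

\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title[Isomorphisms of Tschirnhaus-Weierstrass curves]{A short proof that isomorphisms of Tschirnhaus-Weierstrass curves are scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schicho and Sevilla proved that a pointed isomorphism between Tschirnhaus-Weierstrass curves only rescales the coordinates. We deduce this from one congruence in the local ring of the marked point. The proof applies to every good set of conditions and works over any field.
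\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, an elliptic curve has an equation
\[y^2=x^3+ax+b,\]
and the absence of the terms $xy$, $x^2$ and $y$ determines the functions $x$ and $y$ up to constant factors. Schicho and Sevilla \cite{SS} extended this to pointed curves of any positive genus. They embed the curve by functions whose pole orders generate the pole semigroup, and require that certain coefficients vanish in the relations among these functions. The resulting models are the \emph{Tschirnhaus-Weierstrass curves}. The main result \cite[Theorem 4.12]{SS} states that a pointed isomorphism between two such curves is a scaling, provided that both satisfy the same \emph{good} set of conditions. This simplifies the algorithm of Hess \cite{Hess} for finding isomorphisms of curves.

The goal of this note is a shorter proof of that theorem. The original proof introduces normalised curves and Tschirnhaus maps, characterises the former and shows that the latter preserve them. It then uses a formula for the change of the coefficients under a Tschirnhaus map to obtain a uniqueness theorem for normalised curves. Finally it reduces to that case by two scalings \cite[Lemmas 3.10--3.12, Theorem 4.6, Lemma 4.11]{SS}.

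Here is the idea of our proof. Each condition concerns a relation that begins with two monomials $m_1,m_2$ of equal degree, and we divide this relation by $m_2$. The quotient $m_1/m_2$ is then a constant plus a combination of functions vanishing at the marked point, and the condition says that none of them has order $k$. Suppose that two systems of coordinates, suitably scaled, first differ at order $k$. Up to that order, the functions that vanish at the point do not notice the difference. But $m_1/m_2$ changes at order exactly $k$ for one of the conditions, and no term of the relation is available to match the change. This argument needs no normalised curves, no Tschirnhaus maps and no transformation formula, and the only coefficient it computes is a leading one.

The definitions below are those of \cite{SS}. So is the idea of testing the first discrepancy between two systems against a matrix of exponents. Some use of these matrices is unavoidable, since the theorem fails when one of them is singular (Remark \ref{REM: sharp}). Our contribution is the direct passage from that discrepancy to a contradiction. No result of \cite{SS} is assumed.

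We know of no other proof of the theorem for an arbitrary good set of conditions, but there are related results. Pinkham \cite{Pinkham} used deformation theory to present the moduli space of pointed curves with a given semigroup as a quotient by the multiplicative group. St\"ohr \cite{Stoehr} normalised coefficients until only scalings remain, for suitable symmetric semigroups. Contiero and Mazzini \cite{CM} did this for complete intersections, also in positive characteristic. At a non-Weierstrass point one can instead fix a canonical formal parameter, see Polishchuk \cite[Section 1.1]{Pol}.

Section \ref{SECTION: example} shows the argument for elliptic curves. Section \ref{SECTION: W} fixes notation, and Section \ref{SECTION: TW} proves the theorem. Section \ref{SECTION: computational}, on which the proof does not depend, uses the same congruence to construct the Tschirnhaus-Weierstrass form.

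\section{Motivation and example}\label{SECTION: example}

Throughout, $K$ is a field. A \emph{pointed curve} $(C,P)$ is an integral curve over $K$ with a place $P$ of degree one of its function field. We fix a local parameter $t$ at $P$. The \emph{order} of a function is its order of vanishing at $P$, and its \emph{pole order} is the negative of this. Congruences are taken in the local ring of $P$.

\begin{example}
Let $C$ be elliptic and $\operatorname{char}K\neq2,3$. Let $(x_1,x_2)$ be functions with poles only at $P$, of pole orders $2$ and $3$, satisfying a short Weierstrass equation. Division by $x_1^3$ puts the equation in the form
\[
 x_2^2/x_1^3=a_0+a_4x_1^{-2}+a_6x_1^{-3},\qquad a_0\neq0.
\]
Thus $x_2^2/x_1^3$ is constant modulo $t^4$. Let $(y_1,y_2)$ be a second such pair. After rescaling it, we have $y_1=x_1+\alpha$ and $y_2=x_2+\beta x_1+\gamma$ with $\alpha,\beta,\gamma\in K$. Since $y_2^2/y_1^3$ is also constant modulo $t^4$,
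\[
 \Bigl(1+\beta\,\frac{x_1}{x_2}+\frac{\gamma}{x_2}\Bigr)^2\equiv\Bigl(1+\frac{\alpha}{x_1}\Bigr)^3 \pmod{t^4}.
\]
The functions $x_1/x_2$, $1/x_1$ and $1/x_2$ have orders $1$, $2$ and $3$. Looking at these orders in turn gives $2\beta=0$, $3\alpha=0$ and $2\gamma=0$. Hence the two pairs coincide.
\end{example}

\section{Weierstrass curves}\label{SECTION: W}

\begin{definition}
Let $R$ be the ring of functions on $C$ that have no pole outside $P$. The pole orders of its nonzero elements form the \emph{pole semigroup} $\Gamma\subseteq\Z_{\geq0}$. We write $d_1<\dots<d_r$ for its minimal generators.
\end{definition}

\begin{definition}
A \emph{W-system} of $(C,P)$ is a tuple $x=(x_1,\dots,x_r)\in R^r$ in which $x_i$ has pole order $d_i$. A \emph{Weierstrass curve} or \emph{W-curve} is a curve in affine $r$-space whose only place at infinity is $P$ and whose coordinate functions form a W-system. A \emph{scaling} multiplies each $x_i$ by a nonzero constant.
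\end{definition}

\begin{definition}
Give the indeterminate $X_i$ the degree $d_i$. For a Laurent monomial $u=X^p$, where $p\in\Z^r$, the function $u(x)$ then has pole order $\deg u$. We fix a set of \emph{normal forms} $N=\{n_j:j\in\Gamma\}$, where $n_j$ is any monomial of degree $j$.
\end{definition}

The following two facts are standard.

\begin{lemma}\label{LEMMA: orders}
\leavevmode
\begin{enumerate}
 \item[(i)] A sum of nonzero functions with pairwise distinct orders has the least of these as its order.
 \item[(ii)] Let $x$ be a W-system. Every $h\in R$ of pole order at most $d$ is a linear combination of the $n_j(x)$ with $j\leq d$, in a unique way.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the term of least order cannot cancel. In (ii), if $h\neq0$ has pole order $j$, subtract a multiple of $n_j(x)$ to lower the pole order, and repeat. The coefficients are unique by (i).
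\end{proof}

We write $\coeff_x(h,j)$ for the coefficient of $n_j(x)$ in $h$. When $h=m(x)$ for a monomial $m$, we abbreviate this to $\coeff_x(m,j)$.

\section{Tschirnhaus-Weierstrass curves}\label{SECTION: TW}

We first recall the conditions from \cite[Definitions 4.4 and 4.5]{SS}.

\begin{definition}\label{DEF: TW}
Let $\Crit$ be a set of triples $w=(m_1,m_2,k)$, where $m_1,m_2$ are monomials of a common degree $d$, and $k$ is a positive integer with $d-k\in\Gamma$. Put
\[
 \cond_x(w)=\coeff_x\bigl(\coeff_x(m_2,d)\,m_1(x)-\coeff_x(m_1,d)\,m_2(x),\ d-k\bigr).
\]
A W-system $x$ is a \emph{TW-system} if $\cond_x(w)=0$ for all $w\in\Crit$. A W-curve whose coordinates form a TW-system is a \emph{Tschirnhaus-Weierstrass curve} or \emph{TW-curve}. Both notions refer to the given $N$ and $\Crit$.
\end{definition}

\begin{definition}
For $k\geq1$, let $\Crit_k$ consist of the triples with last entry $k$, and let $I_k=\{i:d_i-k\in\Gamma\}$. The matrix $M_k$ has one row for each $(m_1,m_2,k)\in\Crit_k$. If $m_1/m_2=X^e$, this row is $(e_i)_{i\in I_k}$. The set $\Crit$ is \emph{good} if every $M_k$ is square and nonsingular over $K$. The empty matrix counts as nonsingular.
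\end{definition}

Let $m_1,m_2$ be monomials of degree $d$. Define
\[
 q=m_1/m_2=X^e,\qquad q_0=1,\qquad q_l=n_{d-l}/m_2\quad(l>0,\ d-l\in\Gamma).
\]
For any W-system $x$, the function $q_l(x)$ has order $l$. Put $a_0=\coeff_x(m_1,d)/\coeff_x(m_2,d)$. Then $m_1(x)-a_0m_2(x)$ has pole order less than $d$. Writing it in normal forms and dividing by $m_2(x)$, we get a unique expansion
\begin{equation}\label{EQ: expansion}
 q(x)=\sum_l a_l\,q_l(x),\qquad a_l\in K,\quad a_0\neq0.
\end{equation}

\begin{remark}\label{REM: condition}
By construction $\cond_x(m_1,m_2,k)=\coeff_x(m_2,d)\,a_k$. So the condition imposed by $(m_1,m_2,k)$ is just $a_k=0$. A scaling multiplies every monomial by a nonzero constant, and therefore preserves this condition.
\end{remark}

Below, $\langle p,c\rangle$ stands for $\sum_i p_ic_i\in K$.

\begin{lemma}\label{LEMMA: congruence}
Let $x,y$ be W-systems of $(C,P)$ such that, for some $k\geq1$ and $c\in K^r$,
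\begin{equation}\label{EQ: close}
 y_i/x_i\equiv1+c_it^k\pmod{t^{k+1}},\qquad i=1,\dots,r.
\end{equation}
For any two monomials $m_1,m_2$ of equal degree, let $a_l$ and $b_l$ be the coefficients in \eqref{EQ: expansion} for $x$ and for $y$. Then
\begin{equation}\label{EQ: key}
 \sum_l(b_l-a_l)\,q_l(x)\equiv a_0\langle e,c\rangle\,t^k\pmod{t^{k+1}}.
\end{equation}
\end{lemma}

\begin{proof}
We work modulo $t^{k+1}$. By \eqref{EQ: close}, a Laurent monomial $u=X^p$ satisfies $u(y)/u(x)\equiv1+\langle p,c\rangle t^k$. As $q_0=1$ and the other $q_l(x)$ vanish at $P$, this gives $q_l(y)\equiv q_l(x)$ for all $l$. Hence the left side of \eqref{EQ: key} is congruent to $q(y)-q(x)$. So is the right side, because $q(x)$ has the value $a_0$ at $P$.
\end{proof}

The main result follows at once.

\begin{theorem}[Schicho and Sevilla]\label{TH: main}
Let $(C_1,P_1)$ and $(C_2,P_2)$ have the same pole semigroup and be TW-curves for the same good $\Crit$. Then every isomorphism $f\colon C_1\to C_2$ with $f(P_1)=P_2$ is a scaling.
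\end{theorem}

\begin{proof}
Let $x$ be the coordinates of $C_1$, and $y$ the coordinates of $C_2$ composed with $f$. Both are TW-systems of $(C_1,P_1)$. By Remark \ref{REM: condition} we may rescale $y$ so that every $y_i/x_i$ has the value $1$ at $P_1$. We show that then $y=x$.

If not, let $k\geq1$ be the least order of the functions $y_i/x_i-1$. Then \eqref{EQ: close} holds with $c\neq0$. Whenever $c_i\neq0$, the function $y_i-x_i\in R$ has pole order $d_i-k$, so $i\in I_k$. Since $M_k$ is nonsingular, some $(m_1,m_2,k)\in\Crit$ has $\langle e,c\rangle\neq0$.

For this triple, \eqref{EQ: key} says that $\sum_l(b_l-a_l)q_l(x)$ has order exactly $k$. But $a_k=b_k=0$, so the nonzero terms of this sum have distinct orders, none equal to $k$. This contradicts Lemma \ref{LEMMA: orders}(i).
\end{proof}

\begin{remark}
In \cite{SS} the field is algebraically closed of characteristic zero. Neither assumption was used here. The matrices $M_k$ need not be square either: it is enough that their columns are independent.
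\end{remark}

\section{Computational aspects}\label{SECTION: computational}

The same congruence shows that TW-forms exist. The induction below follows that of \cite[Theorem 4.6]{SS}, but may start from any W-system.

\begin{theorem}\label{TH: existence}
If $\Crit$ is good, every pointed curve with pole semigroup $\Gamma$ is birational to a TW-curve, with $P$ as the place at infinity.
\end{theorem}

\begin{proof}
Let $x$ be a W-system satisfying the conditions in $\Crit_l$ for all $l<k$; for $k=1$ any W-system will do. For $i\in I_k$, the function $n_{d_i-k}(x)/x_i$ has order $k$. Let $\gamma_i$ be its coefficient of $t^k$. Given $c\in K^r$ supported on $I_k$, put
\begin{equation}\label{EQ: step}
 y_i=x_i+(c_i/\gamma_i)\,n_{d_i-k}(x)\quad(i\in I_k),\qquad y_i=x_i\quad(i\notin I_k).
\end{equation}
Then $y$ is a W-system and \eqref{EQ: close} holds. By \eqref{EQ: key} and Lemma \ref{LEMMA: orders}(i), we have $b_l=a_l$ for $l<k$, for every pair of monomials. So $y$ still satisfies the earlier conditions. For a triple in $\Crit_k$, let $\beta\neq0$ be the coefficient of $t^k$ in $q_k(x)$. Then \eqref{EQ: key} gives
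\[
 b_k=a_k+(a_0/\beta)\langle e,c\rangle .
\]
The constants $a_0,a_k,\beta$ do not depend on $c$. Hence the requirements $b_k=0$ form a linear system with matrix $M_k$, which has a solution.

For $k>d_r$ the set $I_k$ is empty, and so is $\Crit_k$. Thus we reach a TW-system after $d_r$ steps. By Lemma \ref{LEMMA: orders}(ii) it generates $R$. Since $R$ is the coordinate ring of the complement of $P$ in the normal projective model of $C$, the system embeds this complement as a TW-curve.
\end{proof}

\begin{remark}\label{REM: sharp}
Suppose that all $M_k$ are square but $\Crit$ is not good, and let $x$ be a TW-system. Take the largest $k$ for which $M_k$ is singular, and apply \eqref{EQ: step} with a nonzero $c$ in its kernel. This preserves the conditions in $\Crit_l$ for $l\leq k$. The later steps of the induction restore the remaining conditions without affecting \eqref{EQ: close}. The result is a TW-system that is not a scaling of $x$. So nonsingularity cannot be dropped from Theorem \ref{TH: main}.
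\end{remark}

It remains to exhibit a good $\Crit$. The first part of the next proof is the construction of \cite[Theorem 4.7]{SS}. The second part shows that conditions on single monomials suffice, a possibility left open in \cite[Remark 4.9]{SS}.

\begin{theorem}\label{TH: good}
Suppose that $r\geq2$ and $d_1d_2\neq0$ in $K$, as is the case in positive genus and characteristic zero. For every $N$ there is a good $\Crit$. It can be chosen so that all its conditions have the form $\coeff_x(m,\deg m-k)=0$.
\end{theorem}

\begin{proof}
If $k\neq d_1$, then $1\notin I_k$. Take the triples $(X_1^{d_i},X_i^{d_1},k)$ for $i\in I_k$. They are admissible because $d_1d_i-k=(d_1-1)d_i+(d_i-k)\in\Gamma$, and $M_k$ is $-d_1$ times the identity. If $k=d_1$, then $I_k=\{1\}$ by minimality of the generators. Take $(X_1^{d_2},X_2^{d_1},d_1)$. Here $d_1d_2-d_1\in\Gamma$ and $M_k=(d_2)$.

Now the row of a triple $(m_1,m_2,k)$ of degree $d$ is the difference of the rows of $(m_1,n_d,k)$ and $(m_2,n_d,k)$. So the rows of triples of the form $(m,n_{\deg m},k)$ span $K^{I_k}$, and we may select a basis among them. For such a triple, $\cond_x$ equals $\coeff_x(m,\deg m-k)$.
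\end{proof}

Together with Theorem \ref{TH: main}, these results give the following.

\begin{corollary}
In characteristic zero, every pointed curve of positive genus has a TW-form. For a fixed good $\Crit$ it is unique up to scaling, and the isomorphisms between two pointed curves with pole semigroup $\Gamma$ correspond bijectively to the scalings between their TW-forms.
\end{corollary}

We close with the procedure contained in the proof of Theorem \ref{TH: existence}. All the constants in it are determined by the power series $t^{d_i}x_i$ modulo $t^{d_r+1}$, so they can be found without a Gr\"obner basis of the curve.

\begin{algorithmic}
 \REQUIRE{A W-system $x$ of $(C,P)$, normal forms $N$ and a good $\Crit$.}
 \ENSURE{A TW-system of $(C,P)$.}
 \FOR{$k=1,\dots,d_r$}
   \STATE For each triple in $\Crit_k$, find $a_0$, $a_k$ and $\beta$ from \eqref{EQ: expansion} modulo $t^{k+1}$;
   \STATE Solve the equations $\langle e,c\rangle=-\beta a_k/a_0$ for $c$ supported on $I_k$;
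   \STATE Replace $x$ by the system $y$ of \eqref{EQ: step};
 \ENDFOR
 \STATE Return $x$.
\end{algorithmic}

\begin{thebibliography}{9}

\bibitem{CM}
A.~Contiero and S.~Mazzini, \emph{Local complete intersections and Weierstrass points}, arXiv:2203.05013.

\bibitem{Hess}
F.~Hess, \emph{An algorithm for computing isomorphisms of algebraic function fields}, Algorithmic Number Theory (ANTS VI), Lecture Notes in Comput. Sci., vol.~3076, Springer, 2004, pp.~263--271.

\bibitem{Pinkham}
H.~C. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem{Pol}
A.~Polishchuk, \emph{Contracting the Weierstrass locus to a point}, arXiv:1611.04243.

\bibitem{SS}
J.~Schicho and D.~Sevilla, \emph{Tschirnhaus-Weierstrass curves}, Math. Comp. \textbf{83} (2014), no.~290, 3005--3015. Statements are numbered as in arXiv:0808.3038.

\bibitem{Stoehr}
K.-O. St\"ohr, \emph{On the moduli spaces of Gorenstein curves with symmetric Weierstrass semigroups}, J. Reine Angew. Math. \textbf{441} (1993), 189--213.

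\end{thebibliography}

\end{document}
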